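\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Examples}[Theorem]{Examples}
\DeclareMathOperator{\ini}{in}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Labeled binomial edge ideals and Cartwright--Sturmfels sets of minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $s\geq 2$ we classify the sets of $s$-minors of a generic matrix which generate a Cartwright--Sturmfels ideal in the column grading. These ideals are radical, and all their initial ideals are squarefree. For $s=2$ they correspond to graphs whose edges are labeled by sets of rows, subject to a condition on chordless cycles, and we describe their reduced Gr\"obner bases for all monomial orders. Ordinary and generalized binomial edge ideals are the case of constant labels. For $s\geq 3$ the answer is a condition on Berge cycles. It solves a classification problem for hypergraphs raised by Conca, De Negri and Welker.
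\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field, $X=(x_{ri})$ an $m\times n$-matrix of indeterminates, and $S=K[X]$, with the $\ZZ^n$-grading by columns. Fix $s\geq 2$. A {\em labeled hypergraph} $H$ on $[n]$ consists of a collection of $s$-subsets of $[n]$, its edges, and for each edge $e$ a {\em label} $R_e\subset[m]$ with $|R_e|\geq s$. Writing $[A|e]$ for the minor with rows $A$ and columns $e$, we put
\[
J_H=(\,[A|e]\;:\; e \text{ is an edge of } H,\ A\subset R_e,\ |A|=s\,).
\]
If $s=2$, we speak of a labeled graph and its {\em labeled binomial edge ideal}.

For $m=s=2$ these are the binomial edge ideals of Herzog, Hibi, Hreinsd\'ottir, Kahle and Rauh \cite{HHHKR} and of Ohtani \cite{Oh}. The main result \cite[Theorem 2.1]{HHHKR} gives their reduced Gr\"obner basis in a lexicographic order. Its initial monomials are squarefree, so the ideals are radical. Rauh \cite{Ra} extended this, again for a lexicographic order, to {\em generalized binomial edge ideals}, where $s=2$ and all labels equal $[m]$. For $m=2$, Badiane, Burke and Sk\"oldberg \cite{BBS} treated all monomial orders. Conca, De Negri and Gorla \cite{CDG2,CDG3} proved that binomial edge ideals are {\em Cartwright--Sturmfels} (CS): their initial ideals stay squarefree after any graded change of coordinates.

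The work closest to ours is that of Conca, De Negri and Welker \cite{CDW}, who showed that generalized binomial edge ideals are CS. For $s\geq 3$ and all labels equal to $[m]$ they found examples and obstructions, and remarked that a classification of the hypergraphs with a CS ideal ``seems to be out of reach''. Tani \cite{Ta} then settled the case $m=s=n-2$.

In this paper we decide, for an arbitrary set of $s$-minors of $X$, whether it generates a CS ideal. Section~1 shows that such a set must come from a labeled hypergraph. Section~2 deals with $s=2$. Theorem~\ref{graphs} characterizes the labeled graphs with a CS ideal and gives their Gr\"obner bases for every monomial order. As a special case, Corollary~\ref{generalized} determines the union of the reduced Gr\"obner bases of a generalized binomial edge ideal, from which the theorems of \cite{HHHKR} and \cite{BBS} can be read off.

Section~3 contains the combinatorics needed for $s\geq 3$, and Theorem~\ref{higher} in Section~4 completes the classification. The problem of \cite{CDW} is answered in Corollary~\ref{unlabeled}, also in terms of forbidden induced subhypergraphs. For $s\geq 3$ we list an explicit Gr\"obner basis only in a special case.

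\section{Cartwright--Sturmfels ideals and labeled hypergraphs}

The {\em support} of a degree $d\in\mathbb N^n$, or of a monomial of that degree, is $\{i: d_i>0\}$. A monomial is {\em multilinear} if all $d_i\leq 1$. A monomial ideal $B$ is {\em Borel} if $x_{ri}w\in B$ implies $x_{qi}w\in B$ for all monomials $w$ and all $q<r$. A $\ZZ^n$-graded ideal is CS if it has the Hilbert function of a squarefree Borel ideal. The same definition applies when the columns have different numbers of variables.

None of our results is affected by a field extension, so in all proofs $K$ is algebraically closed. We use the following facts.
\begin{enumerate}
\item[(F1)] An ideal is CS if and only if its multigraded generic initial ideal is squarefree. A CS ideal is radical, and all its initial ideals are generated by multilinear monomials \cite{CDG1}, \cite[Section 2]{CDG3}.
\item[(F2)] The CS property is preserved by eliminating variables and by passing to the quotient modulo a $\ZZ^n$-homogeneous linear form \cite{CDG1}, \cite[Section 2]{CDG3}. It is clearly preserved by adjoining variables, and hence by every substitution which respects degrees.
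\item[(F3)] For a generic matrix of any shape, the ideal of $2$-minors and the ideal of maximal minors are CS \cite{CS}, \cite[Section 3]{CDG3}.
\item[(F4)] If two CS ideals are generated in sets of columns which have at most one column in common, then their sum is CS \cite[Proposition 4.3]{CDW}.
\end{enumerate}

Our first lemma is a variant of arguments in \cite[Proposition 4.2]{CDW} and \cite[Section 2]{Ta}.

\begin{Lemma}\label{local}
Let $I$ be a $\ZZ^n$-graded ideal. Suppose that for each $W\subset[n]$ there is a CS ideal $I^W$ which agrees with $I$ in all degrees with support $W$. Then $I$ is CS.
\end{Lemma}

\begin{proof}
The generic initial ideals of $I$ and $I^W$ agree in these degrees too. A monomial and its squarefree part have the same support. Hence the generic initial ideal of $I$ is squarefree.
\end{proof}

To show that an ideal $I$ is not CS, we choose $W\subset[n]$ and nonzero subspaces $\Lambda_i\subset K^m$ for $i\in W$. The corresponding {\em section} of $I$ is the set of points $(v_i)\in\prod_{i\in W}\PP(\Lambda_i)$ such that $I$ vanishes at the matrix with columns $v_i$ for $i\in W$ and zero columns elsewhere. If $\dim\Lambda_i=1$, we say that column $i$ is {\em fixed}. The unit vectors of $K^m$ are denoted by $\eps_1,\ldots,\eps_m$.

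\begin{Lemma}\label{two}
No section of a CS ideal consists of exactly two points.
\end{Lemma}

\begin{proof}
Suppose there is such a section. The restriction $I'$ of the ideal to $\prod\Lambda_i$ is CS by (F2), and so it is radical. In each degree with support $W$ it therefore consists of the forms vanishing at the two points, and has codimension $2$. Let $B$ be a squarefree Borel ideal with the Hilbert function of $I'$. Of the two multilinear monomials with support $W$ outside $B$, one has the form $xw$, where the variable $x$ is different from the last variable $z$ of its column. Then $x^2w$, $xzw$ and $z^2w$ are three monomials of the same degree outside $B$, a contradiction.
\end{proof}

\begin{Lemma}\label{twist}
Let $N_1,\ldots,N_k\subset K^m$ be subspaces of codimension at least $2$, and let $\lambda\in K\setminus\{0,1\}$. Let $a_1,\ldots,a_k$ and $a_{k+1}=\lambda a_1$ be vectors with $a_t\notin N_t$ and $a_{t+1}-a_t\in N_t$ for $t\leq k$. Choose $b$ outside all the spaces $N_t+\langle a_t\rangle$. Then $(a_1,\ldots,a_k)$ and $(b,\ldots,b)$ are precisely the points $(v_t)\in\prod_t\PP\langle a_t,b\rangle$ for which $v_t$ and $v_{t+1}$ are dependent modulo $N_t$ for all $t$, where $v_{k+1}=v_1$.
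\end{Lemma}

\begin{proof}
Write $v_t=\alpha_ta_t+\beta_tb$. The conditions for $t<k$ say that $(\alpha_t:\beta_t)$ does not depend on $t$. The last condition then becomes $(\lambda-1)\alpha_1\beta_1=0$.
\end{proof}

From now on we abbreviate $A\cup\{a\}$ by $A+a$ and $A\setminus\{a\}$ by $A-a$.

\begin{Proposition}\label{labels}
A set of $s$-minors which generates a CS ideal is the set of defining generators of $J_H$ for a labeled hypergraph $H$.
\end{Proposition}

\begin{proof}
Fix a set $e$ of $s$ columns, and let $\Gamma$ consist of those $A$ for which $[A|e]$ is one of the given minors. Assume $\Gamma\neq\emptyset$. We use sections with $W=e$.

We claim that if an $(s+1)$-set of rows contains two members of $\Gamma$, then all its $s$-subsets belong to $\Gamma$. Otherwise it has the form $T+a+b+c$, where $T+a+b$ and $T+b+c$ belong to $\Gamma$ and $T+a+c$ does not. Fix $s-2$ columns at the $\eps_r$ with $r\in T$, and let the other two be $\alpha\eps_a+\alpha'\eps_b$ and $\beta\eps_b+\beta'\eps_c$. The section is defined by $\alpha\beta=\alpha'\beta'=0$. It has two points, contrary to Lemma~\ref{two}.

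Let $R$ be a maximal set of at least $s$ rows all of whose $s$-subsets lie in $\Gamma$. Suppose some $A\in\Gamma$ is not contained in $R$, and choose it with $d=|A\setminus R|$ minimal. If $d=1$, repeated use of the claim puts all $s$-subsets of $R\cup A$ into $\Gamma$. Hence $d\geq2$. Write $A\setminus R=\{a_1,\ldots,a_d\}$ and pick distinct $b_1,\ldots,b_d\in R\setminus A$. Fix $s-2$ columns at the vectors $\eps_r$ for $r\in A\cap R$ and $\eps_{a_t}+\eps_{b_t}$ for $t\geq 3$. Let the other two be $\alpha\eps_{a_1}+\alpha'\eps_{b_1}$ and $\beta\eps_{a_2}+\beta'\eps_{b_2}$. A nonzero minor uses the rows $A\cap R$ and one row from each pair $\{a_t,b_t\}$. By the choice of $d$, such a set of rows belongs to $\Gamma$ exactly when it contains all $a_t$ or all $b_t$. So the section is again defined by $\alpha\beta=\alpha'\beta'=0$, a contradiction. Thus we may take $R_e=R$.
\end{proof}

\section{The Gr\"obner bases of a labeled binomial edge ideal}

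Let $G$ be a labeled graph on $[n]$. For a row $r$ let $G^r$ be the graph on $[n]$ whose edges are the $e$ with $r\in R_e$, and for $Y\subset[m]$ let $G^Y=\bigcup_{r\in Y}G^r$. We call $G$ {\em coherent} if for every $Y\subset[m]$, each chordless cycle of $G^Y$ is contained in $G^r$ for some $r\in Y$. Triangles count as chordless cycles.

We next define the binomials which take the place of the admissible paths of \cite{HHHKR}. Let $W\subset[n]$. An {\em $r$-class} of $W$ is a connected component of the restriction of $G^r$ to $W$; classes belonging to different rows are regarded as different. The degree of a monomial in an $r$-class $C$ is its degree in the variables $x_{ri}$, $i\in C$. Two monomials with support in $W$ are {\em $W$-equivalent} if they have the same degree in each column and in each class of $W$.

Given a monomial $u$ and $i,j\in W$, draw an arrow $i\to j$ if some $x_{ri}$ divides $u$ and $j$ lies in the $r$-class of $i$. We say that $u$ {\em links} $W$ if this directed graph on $W$ is strongly connected.

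A {\em $W$-cycle} $\delta$ consists of distinct $i_1,\ldots,i_k\in W$, $k\geq 2$, and distinct classes $C_1,\ldots,C_k$ of $W$, where $C_t$ is an $r_t$-class containing $i_t$ and $i_{t+1}$, and $i_{k+1}=i_1$. We set
\begin{equation}\label{pm}
\delta^+=\prod_{t=1}^kx_{r_ti_t},\qquad \delta^-=\prod_{t=1}^kx_{r_ti_{t+1}}.
\end{equation}
Let $w$ be a product of one variable from each column of $W$ not on $\delta$. The binomial $w(\delta^+-\delta^-)$ is {\em admissible} if $w\delta^+$ links $W$.

\begin{Theorem}\label{graphs}
For a labeled graph $G$ the following are equivalent:
\begin{enumerate}
\item[{\em (a)}] $J_G$ is CS;
\item[{\em (b)}] $G$ is coherent.
\end{enumerate}
If these conditions hold, then the admissible binomials form a Gr\"obner basis of $J_G$ for every monomial order. The reduced Gr\"obner basis consists of the binomials $u-u^*$, where $u$ is minimal under divisibility among their initial monomials, and $u^*$ is the smallest monomial $W$-equivalent to $u$, with $W$ the support of $u$.
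\end{Theorem}

\begin{proof}
We first establish the assertions for a larger ideal $\bar J_G$, and then compare it with $J_G$. A {\em colored cycle} $\gamma$ consists of distinct vertices $i_1,\ldots,i_k$, $k\geq2$, and rows $r_1,\ldots,r_k$ such that $\{i_t,i_{t+1}\}$ is an edge of $G^{r_t}$ for all $t$. Define $\gamma^\pm$ as in \eqref{pm}, and let $\bar J_G$ be generated by all $\gamma^+-\gamma^-$. Those with $k=2$ generate $J_G$. Binomials of this shape are familiar from Kolmogorov's criterion for reversible Markov chains, see \cite{PR}.

We need a standard remark. The variables in the columns $W$ are the edges of a bipartite graph, in which $x_{ri}$ joins $i$ to its $r$-class. Let $u$ and $v$ be $W$-equivalent. Orient the edges of $u/\gcd(u,v)$ towards the classes, and those of $v/\gcd(u,v)$ away from them. Indegree and outdegree then agree at each node, so the edges split into directed cycles. Thus there are $W$-cycles $\delta_j$ with
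\begin{equation}\label{split}
u=\gcd(u,v)\,\delta_1^+\cdots\delta_q^+,\qquad v=\gcd(u,v)\,\delta_1^-\cdots\delta_q^-.
\end{equation}

\medskip\noindent
{\em First Step. The ideal $\bar J_G$ is CS.}
Let $Z$ be a generic matrix with $n$ columns and one row for each pair $(e,r)$ with $r\in R_e$. Intersect its ideal of $2$-minors with $K[z_{(e,r),i}: i\in e]$. The result is CS by (F2) and (F3). It is spanned by the differences of monomials with equal row and column degrees. By the argument for \eqref{split}, it is generated by the binomials of the cycles of the bipartite graph which joins each $(e,r)$ to the two ends of $e$. The substitution $z_{(e,r),i}\mapsto x_{ri}$ turns these into the generators of $\bar J_G$, and (F2) applies.

\medskip\noindent
{\em Second Step. If $u$ and $v$ are $W$-equivalent and $u$ links $W$, then $v$ links $W$ and $u-v\in\bar J_G$.}
For $U\subset W$, the degree of $u$ in the columns $U$ is at least the sum of its degrees in the classes contained in $U$. Equality holds exactly when no arrow of $u$ leaves $U$. Both numbers are the same for $v$, so $v$ links $W$.

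As $\bar J_G$ is radical, it remains to prove $u(p)=v(p)$ for each zero $p=(p_{ri})$ of $\bar J_G$. By symmetry we may assume $u(p)\neq0$. Write $i\Rightarrow j$ if $e=\{i,j\}\subset W$ is an edge and $p_{ri}\neq 0$ for some $r\in R_e$. Since the minors belonging to $e$ vanish, there is then a scalar $\lambda_{ij}$ with
\[
p_{rj}=\lambda_{ij}p_{ri}\quad\text{for all } r\in R_e.
\]
A directed cycle of $\Rightarrow$ can be colored so that $\gamma^+(p)\neq0$. Since $\gamma^+(p)=\gamma^-(p)$, the product of the $\lambda_{ij}$ along it is $1$.

Choose a strong component $U$ of $\Rightarrow$ with no outgoing arrow. Each $i\Rightarrow j$ with $i\in U$ lies on a directed cycle, so $\lambda_{ij}\neq0$. Therefore, if $i\in U$ and $p_{ri}\neq0$, every neighbor $j\in W$ of $i$ in $G^r$ satisfies $j\in U$ and $p_{rj}\neq0$. The whole $r$-class of $i$ then lies in $U$. Because $u(p)\neq 0$, no arrow of $u$ leaves $U$, and hence $U=W$.

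Let $\tau_i\neq 0$ be the product of the $\lambda$'s along a directed walk from a fixed vertex to $i$. It does not depend on the walk, since closed walks have product $1$. Now $p_{ri}/\tau_i$ is constant on each $r$-class. It follows that $W$-equivalent monomials take the same value at $p$.

\medskip\noindent
{\em Third Step. The statements on Gr\"obner bases hold for $\bar J_G$.}
Admissible binomials lie in $\bar J_G$ by the Second Step. If a monomial $u$ links two sets which meet, it links their union. So the maximal sets linked by $u$, its {\em blocks}, partition $[n]$. Let $u_W$ be the part of $u$ in the columns $W$.

Suppose $u=w\gamma^+$ and $v=w\gamma^-$ for a colored cycle $\gamma$. The vertex set of $\gamma$ is linked by $u$, and so lies in a single block. Hence $u_W$ and $v_W$ are $W$-equivalent for every block $W$ of $u$, and $v$ links each of these blocks. By symmetry, $u$ and $v$ have the same blocks. Any two monomials with $u-v\in\bar J_G$ are connected by a sequence of such moves. So for them, too, $u_W$ and $v_W$ are $W$-equivalent for every block $W$ of $u$.

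Let $u$ be a minimal generator of $\ini_<(\bar J_G)$. It is multilinear by (F1), and its normal form is a monomial $v<u$. For some block $W$ we have $v_W<u_W$, and $u_W-v_W\in\bar J_G$ by the Second Step. Minimality gives $u=u_W$. Thus $W$ is the support of $u$, and $v=u^*$. In \eqref{split} we have $\delta_j^+>\delta_j^-$ for some $j$, and $u$ is the initial monomial of the admissible binomial $(u/\delta_j^+)(\delta_j^+-\delta_j^-)$.

\medskip\noindent
{\em Fourth Step. If $G$ is coherent, then $J_G=\bar J_G$.}
Let $W$ be the vertex set of a colored cycle $\gamma$. As in the usual construction of junction trees, choose a spanning tree $T$ of the restriction of $G$ to $W$ for which $\sum_{f\in T}|R_f|$ is maximal. We claim that for each edge $e\subset W$ of $G$, the label $R_e$ is contained in all labels on the path $P$ of $T$ between the ends of $e$.

Take a counterexample with $P$ shortest. Then $Q=R_e\cap\bigcap_{f\in P}R_f$ is a proper subset of $R_e$, and the choice of $T$ gives $|R_f|\geq|R_e|>|Q|$ for $f\in P$. So the cycle $P+e$ lies in $G^Y$, where $Y=[m]\setminus Q$. Let $C$ be a shortest cycle of $G^Y$ through $e$ with all vertices on $P$. It is chordless, and hence lies in $G^r$ for some $r\in Y$. Each $f\in P$ lies on the subpath of $P$ between the ends of some edge of $C-e$. That subpath is shorter than $P$, so $r\in R_f$. Therefore $r\in Q$, a contradiction.

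By the claim, $W$ has the same classes in the labeled tree $T$ as in $G$. Thus, also with respect to $T$, the monomial $\gamma^+$ links $W$ and is $W$-equivalent to $\gamma^-$. The Second Step gives $\gamma^+-\gamma^-\in\bar J_T$. All colored cycles of a tree have $k=2$, whence $\bar J_T=J_T\subset J_G$.

\medskip\noindent
{\em Fifth Step. {\em (a)} implies {\em (b)}.}
Let $i_1,\ldots,i_k$ be a chordless cycle of $G^Y$, and let $R_t$ be the label of $\{i_t,i_{t+1}\}$. Suppose that each $r\in Y$ is missing from some label $R_{t(r)}$. Pick $\lambda\neq 0,1$. Let $a_t$ be zero outside $Y$, and for $r\in Y$ let its $r$th entry be $1$ if $t\leq t(r)$ and $\lambda$ otherwise. Then Lemma~\ref{twist} applies with $N_t=\langle\eps_r: r\notin R_t\rangle$. Let column $i_t$ vary in $\langle a_t,b\rangle$. The label of a chord of the cycle in $G$ is disjoint from $Y$, so its minors vanish identically. The section thus has two points, and $J_G$ is not CS.
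\end{proof}

If all labels equal $[m]$, then $G$ is coherent. A set $W$ with $|W|\geq2$ is then linked by $u$ if and only if it is connected in $G$ and contained in the support of $u$, and its classes are just the $m$ rows. Here we can say exactly which admissible binomials are needed.

\begin{Corollary}\label{generalized}
The union of the reduced Gr\"obner bases of a generalized binomial edge ideal consists of those admissible binomials $w(\delta^+-\delta^-)$ for which $W$ is minimal among the connected vertex sets containing the columns of $\delta$.
\end{Corollary}

\begin{proof}
Let $u-u^*$ belong to a reduced Gr\"obner basis, let $W$ be the support of $u$, and apply \eqref{split} with $v=u^*$. The $\delta_j$ have disjoint sets of columns, since $u$ is multilinear. Moreover $\delta_j^+>\delta_j^-$ for all $j$, since $u^*$ is smallest. If a connected set $W'\subsetneq W$ contained the columns of $\delta_j$, then $u_{W'}$ would lie in the initial ideal. So $W$ is minimal for every $\delta_j$. In particular, a leaf of a spanning tree of $W$ lies on every $\delta_j$, and $q=1$.

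Conversely, let $W$ be minimal for $\delta$. Give weight $0$ to the variables of $w\delta^-$, weight $1$ to those of $\delta^+$, and weight $n+1$ to all others, and refine this to a monomial order. Suppose the initial monomial $w'\eta^+$ of an admissible binomial divides $w\delta^+$. Then $\eta^-$ has weight at most $n$, so $\eta$ uses only variables of $w\delta^+\delta^-$. The only cycle formed by these variables is $\delta$. Hence $\eta=\delta$, and $w'=w$ by the minimality of $W$. So $w\delta^+$ is a minimal generator of the initial ideal. Its normal form is $w\delta^-$, the only monomial of weight $0$ in its degree.
\end{proof}

\begin{Examples}
(a) Let $m=2$, with rows $(x_i)$ and $(y_i)$. The corollary yields the binomials $w(x_iy_j-x_jy_i)$, where $w$ contains one variable for each inner vertex of an induced path from $i$ to $j$. This is the universal Gr\"obner basis of \cite{BBS}. Now let $i<j$ and take the lexicographic order with $x_1>\cdots>x_n>y_1>\cdots>y_n$. Then $wx_iy_j$ is a minimal generator of the initial ideal exactly when $x_iy_j$ is its only divisor $x_ay_b$ with $a<b$. This means that $k>j$ for each $x_k$ in $w$, and $k<i$ for each $y_k$ in $w$. We have recovered \cite[Theorem 2.1]{HHHKR}.

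(b) Every labeled forest is coherent; for labels of size $2$ the CS property was known in this case \cite[Theorem 6.1]{CW}. A triangle is coherent if and only if one of its labels is contained in the other two.

(c) Any graph with labels of the form $R_e=\{1,\ldots,d_e\}$ is coherent. In the setting of \cite[Section 4]{HHHKR}, the edge $e$ states that the output $X_0$ is independent of the input, given that the input lies in $e$ and $X_0\leq d_e$. So every collection of such statements, with arbitrary thresholds, has a radical ideal.
\end{Examples}

\section{Berge cycles and full sets}

From now on $s\geq 3$. Labels play no role in this section. The {\em restriction} $H_U$ has vertex set $U$ and the edges of $H$ contained in $U$. We call $U$ {\em full} if $|U|\geq s$ and every $(s-1)$-subset of $U$ lies in an edge of $H_U$. The full $s$-sets are the edges. An $(s+1)$-set is full if and only if it contains at least $s$ edges.

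A {\em Berge cycle} in a family of sets consists of distinct members $U_1,\ldots,U_k$, $k\geq2$, and distinct vertices $v_t\in U_t\cap U_{t+1}$, with indices modulo $k$. In other words, it is a cycle of the incidence graph. Its {\em support} is $\bigcup_tU_t$. Note that two distinct sets with two common vertices form a Berge cycle.

\begin{Lemma}\label{apex}
Suppose that every Berge cycle of edges of $H$ has full support, and let $U$ be full.
\begin{enumerate}
\item[{\em (a)}] If an $s$-set $g\subset U$ is not an edge, there is $v\in U\setminus g$ such that $g-i+v$ is an edge for all $i\in g$.
\item[{\em (b)}] For each partition of $U$ into $s$ nonempty parts, some edge meets all parts.
\item[{\em (c)}] Any two edges of $H_U$ are connected by a sequence of edges of $H_U$ in which consecutive members share $s-1$ vertices.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) It suffices to find $v$ such that $g+v$ contains two edges, because then $g+v$ is full. For this it suffices in turn to find a full set $g+x+y\subset U$: each of the $s\geq3$ sets $g-i$ is then completed to an edge by $x$ or by $y$.

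Take distinct $a,b,c\in g$ and edges $g-a+x$, $g-b+y$, $g-c+z$ in $U$. We may assume that $x,y,z$ are distinct. If $s\geq4$, the first two edges share two vertices, and $g+x+y$ is full. If $s=3$, the edges $bcx$, $acy$, $abz$ form a Berge cycle, so its support contains an edge $axw$. If $w\in\{b,c\}$, take $v=x$. Otherwise we may assume $w=y$. Then $bcx$, $acy$, $axy$ form a Berge cycle with support $g+x+y$.

(b) Choose a transversal $g$ of the parts. If it is not an edge, take $v$ as in (a) and exchange it for the element of $g$ in the same part.

(c) If $T,T'\subset U$ are $(s-1)$-sets with $|T\cup T'|=s$, then by (a) they lie in one edge, or in edges $T+v$ and $T'+v$. Any two $(s-1)$-subsets of $U$ are connected by such steps, and the assertion follows.
\end{proof}

Three kinds of hypergraphs will have to be excluded.
\begin{enumerate}
\item[(i)] A {\em loose cycle} consists of the edges $e_1,\ldots,e_k$, $k\geq3$, of a Berge cycle, where every vertex other than $v_1,\ldots,v_k$ lies in exactly one edge. We call these other vertices {\em private}.
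\item[(ii)] The {\em Pasch configuration} arises from the loose cycle with $s=k=3$ by adding the set of private vertices as a fourth edge.
\item[(iii)] For $1\leq c\leq s-2$ and $2\leq p\leq s-1$ with $pc\leq s+c$, the hypergraph $D(c,p)$ has $s+c$ vertices. Its edges are the complements of $p$ pairwise disjoint $c$-sets $C_1,\ldots,C_p$.
\end{enumerate}

\begin{Proposition}\label{berge}
The following are equivalent:
\begin{enumerate}
\item[{\em (a)}] every Berge cycle of edges of $H$ has full support;
\item[{\em (b)}] no restriction of $H$ is a loose cycle, the Pasch configuration, or some $D(c,p)$;
\item[{\em (c)}] every Berge cycle of full sets has full support.
\end{enumerate}
\end{Proposition}

\begin{proof}
(c) $\Rightarrow$ (a) is clear.

(a) $\Rightarrow$ (b): The vertex set of each listed hypergraph is the support of a Berge cycle, but is not full. Indeed, in (i) and (ii) no edge contains both $v_2$ and a private vertex of $e_1$. In (iii) no edge contains a transversal of $C_1,\ldots,C_p$.

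(b) $\Rightarrow$ (c): Suppose (c) fails. Let $W$ be a minimal set which is not full and is the support of a Berge cycle $F_1,\ldots,F_l$ of full sets. Replace $H$ by $H_W$. Then
\begin{equation}\label{minimal}
\text{the support of a Berge cycle of full sets is full or equals $W$.}
\end{equation}
In particular, Lemma~\ref{apex} applies to $H_U$ for every full $U$. We show that $H$ is on the list.

Let $\cU$ be the family of maximal full sets, and enlarge each $F_t$ to a member of $\cU$. Since $W$ is not full, two consecutive sets are enlarged to different members. In the incidence graph of $\cU$ these are connected through one vertex of the cycle, and also by a walk avoiding that vertex. So $\cU$ contains a Berge cycle. Let $U_1,\ldots,U_k$, with vertices $v_1,\ldots,v_k$, be a shortest one.

\medskip\noindent
{\em Case 1: $k\geq 3$.} Distinct members of $\cU$ share at most one vertex. As the cycle is shortest, $U_t$ meets the other sets of the cycle only in $v_{t-1}$ and $v_t$. Choose an edge $e_t\subset U_t$ through these two vertices. The support of the Berge cycle $e_1,\ldots,e_k$ is not full, for a member of $\cU$ containing it would equal both $U_1$ and $U_2$. By \eqref{minimal} it is $W$. Hence $U_t=e_t$ for all $t$, and these edges form a loose cycle on $W$.

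Suppose $\cU$ has a further member $U$. It meets each $e_t$ at most once, so three of its vertices lie on three different edges $e_t$. Two of these edges have cyclic distance at most $k/3$, which gives a Berge cycle through $U$ of length at most $k/3+2$. Thus $k=3$. It follows that $|U|=s=3$ and that $U$ is the set of private vertices. So $H$ is a loose cycle or the Pasch configuration.

\medskip\noindent
{\em Case 2: $k=2$.} Let $U,U'\in\cU$ be distinct with $|U\cap U'|\geq2$. By \eqref{minimal} we have $U\cup U'=W$. We claim that
\begin{equation}\label{small}
|W\setminus U'|\geq 2\quad\text{implies}\quad |U|=s.
\end{equation}
If $|U|>s$, we can divide $U\cap U'$ into at least two parts, and $W\setminus U'$ into fewer than $|W\setminus U'|$ parts, with $s$ nonempty parts in total. Lemma~\ref{apex}(b) provides an edge $e$ which has at least two vertices in $U'$ and meets $W\setminus U'$ without containing it. Then $e\cup U'$ is neither full nor equal to $W$, contrary to \eqref{minimal}.

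Assume first that $c=|W\setminus U'|\geq2$ for some such pair. Then $|U|=s$, hence $|W\setminus U|\geq c$, and \eqref{small} also gives $|U'|=s$. So $|W|=s+c$ and $s-c=|U\cap U'|\geq2$. Any two members of $\cU$ share at least $s-c$ vertices. Therefore they cover $W$, and by \eqref{small} all members have size $s$. Their number $p$ satisfies $p\leq(s+c)/c\leq s-1$, because $s\geq4$. Thus $H=D(c,p)$.

Otherwise, in every such pair both sets omit just one vertex of $W$. Each member of $\cU$ shares at least $s-1$ vertices with $U$, so $\cU=\{W-i: i\in C\}$ for a set $C$ with $p\geq2$ elements. No full set contains $C$. Moreover $p\leq s-1$, since otherwise every $(s-1)$-set would lie in a member of $\cU$, and $W$ would be full. If $|W|=s+1$, then $H=D(1,p)$.

It remains to exclude $|W|\geq s+2$. Take distinct $i,j\in C$ and an edge $e$ with $C-i\subset e\subset W-i$. By Lemma~\ref{apex}(a), the set $e-j+i$ lies in a full set $F\subset W-j$ with $|F|\leq s+1$. The support of the Berge cycle $e,F$ contains $C$, so it equals $W$. Hence $|W|=s+2$. Now $W-i$ and $W-j$ each have at most one $s$-subset which is not an edge. Since $|W\setminus C|\geq3$, there is $z\notin C$ for which both $W-i-z$ and $W-j-z$ are edges. By \eqref{minimal} their union $W-z$ is full. But it contains $C$, a contradiction.
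\end{proof}

\section{Minors of size at least three}

Together with Proposition~\ref{labels} and Theorem~\ref{graphs}, the next result completes the classification.

\begin{Theorem}\label{higher}
Let $H$ be a labeled hypergraph with $s\geq3$. The following are equivalent:
\begin{enumerate}
\item[{\em (a)}] $J_H$ is CS;
\item[{\em (b)}] every Berge cycle of edges of $H$ has full support, and its edges carry one and the same label, of cardinality $s$.
\end{enumerate}
\end{Theorem}

\begin{proof}
As in \cite{Ta}, we use the identity obtained by expanding a determinant with a repeated row: for $|A|=s$, $|U|=s+1$ and $r\in A$,
\begin{equation}\label{laplace}
\sum_{i\in U}\pm\, x_{ri}\,[A|U-i]=0.
\end{equation}

(b) $\Rightarrow$ (a): For $W\subset[n]$ let $\cU_W$ be the family of maximal full subsets of $W$. By Proposition~\ref{berge}(c) its incidence graph is a forest. So its members can be ordered in such a way that each meets the union of the earlier ones in at most one vertex.

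Let first $m=s$. Let $I^W$ be generated by all maximal minors whose columns lie in some $U\in\cU_W$. It is CS by (F3) and (F4), and it contains the generators of $J_H$ with columns in $W$. Conversely, let $g\subset U\in\cU_W$ be an $s$-set which is not an edge. By Lemma~\ref{apex}(a) and \eqref{laplace}, there is $v\in W\setminus g$ such that every variable of column $v$ multiplies the minor of $g$ into $J_H$. Hence $I^W$ and $J_H$ agree in all degrees with support $W$, and Lemma~\ref{local} applies.

For arbitrary $m$, the ideal $J_H$ is the sum of the $J_{H_U}$ with $U\in\cU_{[n]}$. If $|U|=s$, then $J_{H_U}$ is CS by (F3). If $|U|>s$, then by (b) and Lemma~\ref{apex}(c) all edges of $H_U$ have the same label, of size $s$. So $J_{H_U}$ is CS by the case $m=s$. Now apply (F4).

\medskip
(a) $\Rightarrow$ (b): Each of the following steps rests on Lemma~\ref{two}.

\medskip\noindent
{\em First Step. Every Berge cycle has full support.}
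Substitute $PX'$ for $X$, where $X'$ is a generic $s\times n$-matrix and $P$ is a scalar $m\times s$-matrix with all maximal minors nonzero. Each $[A|e]$ becomes a nonzero multiple of the maximal minor of $X'$ with columns $e$. By (F2) we may therefore assume $m=s$ in this step. We exhibit a section with two points for each restriction $H_W$ listed in Proposition~\ref{berge}(b).

Consider a loose cycle or the Pasch configuration. Fix $s-3$ private columns of each $e_t$ at $\eps_4,\ldots,\eps_s$, and the remaining one at $p_t\in K^3=\langle\eps_1,\eps_2,\eps_3\rangle$, where
\[
p_1=p_3=(0,1,1),\qquad p_2=(1,1,0),\qquad p_t=(0,0,1)\ \text{ for } t\geq4.
\]
Let column $v_1$ be $(b_0,0,b_1)$, let column $v_2$ be $(0,c_0,c_1)$, and let the columns $v_3,\ldots,v_k$ vary in $\langle\eps_1,\eps_2\rangle$. The edges $e_4,\ldots,e_k$ force the latter to be one projective point $(a_0:a_1:0)$. The edges $e_1,e_2,e_3$ give
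\[
a_0b_1+a_1b_0=0,\qquad b_0c_1+b_1c_0=0,\qquad a_0(c_0-c_1)=0.
\]
Thus $(b_0:b_1)=(a_0:-a_1)$, $(c_0:c_1)=(a_0:a_1)$ and $a_0(a_0-a_1)=0$. These are two points. The fourth edge of the Pasch configuration adds no condition, because $p_1=p_3$.

Next consider $D(c,p)$. Choose distinct vertices $i,j\notin C_1\cup C_2$. If $c=1$, choose them outside all $C_t$, which is possible as $p\leq s-1$. Fix the columns of $C_1$ at $\eps_1,\eps_3,\ldots,\eps_{c+1}$, and those of $C_2$ at $\eps_2,\eps_3,\ldots,\eps_{c+1}$. Let the columns $i$ and $j$ be $\alpha\eps_1+\alpha'\eps_s$ and $\beta\eps_s+\beta'\eps_2$, and fix the remaining $s-c-2$ columns at $\eps_{c+2},\ldots,\eps_{s-1}$. The edges $W\setminus C_1$ and $W\setminus C_2$ give $\alpha\beta=\alpha'\beta'=0$. The matrix of any other edge has a repeated column if $c\geq2$, and a zero row if $c=1$. Again we find two points.

\medskip\noindent
{\em Second Step. If $U$ is full and $|U|=s+1$, then one label of $H_U$ is contained in all the others.}
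There are at least three edges in $U$. It suffices to show that among any three of them, one has its label contained in the other two; a label of least size then has the required property.

Write the three edges as $T+i_t+i_{t+1}$ with labels $R_t$, where $|T|=s-2$ and indices are taken modulo $3$. Fix the columns of $T$ at general vectors, spanning a space $F$, and put $N_t=F+\langle\eps_r: r\notin R_t\rangle$. Then $N_t$ has codimension at least $2$, and $\eps_r\in N_t$ only if $r\notin R_t$. The minors of the $t$th edge vanish if and only if the columns $i_t$ and $i_{t+1}$ are dependent modulo $N_t$.

Suppose no $R_t$ is contained in both other labels. Then no $N_t$ contains both other spaces, and we may assume that $N_1$ and $N_2$ are incomparable. General $n_1\in N_1$ and $n_2\in N_2$ satisfy $n_1\notin N_2$, $n_2\notin N_1$ and $n_1+n_2\notin N_3$. So for $\lambda\neq0,1$, Lemma~\ref{twist} applies to
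\[
a_1=n_1+n_2,\qquad a_2=\lambda n_1+n_2,\qquad a_3=\lambda a_1 .
\]
Let column $i_t$ vary in $\langle a_t,b\rangle$. At both points given by the lemma, the columns $i_1$ and $i_3$ are proportional. All other edges of $H_U$ contain these two columns, so their minors vanish there. The section has two points, a contradiction.

\medskip\noindent
{\em Third Step. All labels of such an $H_U$ have size $s$.}
Otherwise there are an $s$-set $A$ contained in all labels and a row outside $A$ which lies in some label. We may assume that this row is $1$ and that $A=\{2,\ldots,s+1\}$. Call an edge {\em large} if its label contains row $1$. Number $U$ as $\{1,\ldots,s+1\}$ so that $U-1$ is a large edge, and so that $U-2$ is one as well if there are several.

Four general lines $\ell_1,\ldots,\ell_4$ in $\PP^3=\PP\langle\eps_1,\ldots,\eps_4\rangle$ are pairwise disjoint and have exactly two common transversals. After a projective transformation we have $\eps_1\in\ell_1$. Fix column $i$ at $\eps_i$ for $i\geq5$, and let it vary on $\ell_i$ for $i=2,3,4$. The minors of the edge $U-1$ vanish if and only if the columns $2,3,4$ lie on a line $L$.

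If $U-2$ is a large edge, let column $1$ vary on $\ell_1$. This edge forces column $1$ onto $L$. Then the matrix has rank $s-1$, and all its $s$-minors vanish. So the points of the section correspond to the two transversals.

If $U-1$ is the only large edge, fix column $1$ at a point of $\ell_1$ other than $\eps_1$. The remaining equations are $[A|e]=0$ for the edges $e\subset U$, of which there are at least $s$. No column is zero in the rows $A$. By \eqref{laplace} these equations therefore say that the rows $A$ have rank less than $s$. This means that $\eps_1$ and the first four columns are coplanar, that is, $L$ meets $\ell_1$. Once more the section has two points, a contradiction.

\medskip
Two edges with $s-1$ common vertices have a full union by the First Step. By the other two steps they have the same label, of size $s$. Lemma~\ref{apex}(c), applied to the support of a Berge cycle, now gives (b).
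\end{proof}

\begin{Corollary}\label{unlabeled}
Let $m\geq s\geq3$, let $H$ be an $s$-uniform hypergraph, and let $I$ be generated by all $s$-minors of $X$ whose columns form an edge of $H$.
\begin{enumerate}
\item[{\em (a)}] If $m=s$, then $I$ is CS if and only if no restriction of $H$ is a loose cycle, the Pasch configuration, or some $D(c,p)$.
\item[{\em (b)}] If $m>s$, then $I$ is CS if and only if $H$ has no Berge cycle.
\end{enumerate}
In these cases $I$ is radical and all its initial ideals are squarefree.
\end{Corollary}

\begin{proof}
Give each edge the label $[m]$, and use Theorem~\ref{higher}, Proposition~\ref{berge} and (F1).
\end{proof}

\begin{Examples}
Let $m=s$.

(a) Suppose $n=s+2$, so that the complements of the edges form a graph $\Gamma$. Only $D(1,p)$ and $D(2,p)$ can occur as excluded restrictions. Hence $J_H$ is CS unless $\Gamma$ has a vertex of degree between $2$ and $n-3$, or $n\geq6$ and $\Gamma$ is a matching with at least two edges. This is the classification of \cite{Ta}, where these two obstructions were established.

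(b) Let $H$ be the set of bases of a paving matroid of rank $s$. Every $(s-1)$-set is independent, so every set containing an edge is full, and $J_H$ is CS. The maximal minors of a generic matrix form a Gr\"obner basis for every monomial order \cite{BZ}. Together with Lemma~\ref{apex}(a) and \eqref{laplace}, this gives a Gr\"obner basis of $J_H$ for every order. It consists of the minors of the bases and of the products of $x_{rv}$ with the minor of $g$, where $g$ is a dependent $s$-set, $g+v$ is spanning, and $r\in[s]$.
\end{Examples}

\end{document}
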